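\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\par\vspace{2ex}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\bc}{\bar\chi}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf The Coloring Complex of a Large Graph\\[3pt] has a Unimodal $h$-Vector}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be a simple graph on $d$ vertices with chromatic polynomial $\chi$.
Steingr\'{\i}msson expressed the $h$-vector of the coloring complex of $G$ in
terms of $n^d-\chi(n)$, and Hersh and Swartz proved that this vector increases
up to its middle. We show that the whole vector is unimodal, for every graph
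whose number of vertices exceeds an absolute constant.

Equivalently, the coefficients in the numerator of the Hilbert series of the
coloring ideal cross the Eulerian numbers only once. The finitely many smaller
graphs are not covered by the proof.
\end{abstract}

\section{Introduction and preliminaries}

Let $G$ be a simple graph with vertex set $V$, with $d\ge3$ vertices and
$E\ge1$ edges. The faces of its \emph{coloring complex} $\Delta_G$ are the chains
$\emptyset\subsetneq S_1\subsetneq\cdots\subsetneq S_k\subsetneq V$ for which one of
$S_1,S_2\setminus S_1,\ldots,V\setminus S_k$ contains an edge.
Steingr\'{\i}msson \cite{Ste} introduced this complex through an ideal whose
Hilbert function is $\chi_G(n+1)$, and showed that its $h$-vector is given by
\begin{equation}\label{ste}
\sum_{n\ge0}\bigl((n+1)^d-\chi_G(n+1)\bigr)t^n
=\frac{h_0+h_1t+\cdots+h_{d-2}t^{d-2}}{(1-t)^d}.
\end{equation}
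Every restriction on this vector is therefore a restriction on chromatic
polynomials.

Jonsson \cite{Jon} proved that $\Delta_G$ is Cohen--Macaulay and Hultman
\cite{Hul} that it is shellable. The strongest restrictions we know of are those
of Hersh and Swartz \cite{HS}. They found a convex ear decomposition and deduced
that
\begin{equation}\label{hs}
h_0\le h_1\le\cdots\le h_{\lfloor d/2\rfloor-1},
\end{equation}
that the successive differences here form an $M$-vector, and that
$h_i\le h_{d-2-i}$ for $i\le d/2-1$. Beck and Le\'on \cite{BL} proved similar
inequalities for the numerator $W_G$ in
$\sum_n\chi_G(n)t^n=W_G(t)/(1-t)^{d+1}$. These results leave open the shape of
the second half of the $h$-vector. In this paper we prove the following.

\begin{theorem}\label{main}
There is a constant $d_0$ such that, for every graph $G$ with $d\ge d_0$
vertices and at least one edge, the $h$-vector of $\Delta_G$ is unimodal:
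$$h_0\le\cdots\le h_k\ge\cdots\ge h_{d-2}\quad\mbox{for some }k.$$
\end{theorem}

The position of the peak depends on $G$. For a graph with one edge the $h_i$
are Eulerian numbers and the peak is in the middle. For the complete graph they
are partial sums of Eulerian numbers and the peak is at the end. The usual
routes to unimodality are not available. A complex with a convex ear
decomposition need not have a unimodal $h$-vector \cite{AF}. The $h$-polynomial
$1+27t+93t^2+119t^3$ of $\Delta_{K_5}$ has non-real roots. Also, $W_G$ need not be
log-concave, since that would make the values $\chi_G(n)$ log-concave,
which Seymour \cite{Sey} showed to be false (see \cite{ZD} for a recent positive
result). Our proof instead compares a descent statistic attached to $G$ with the
ordinary one. We do not know whether the hypothesis $d\ge d_0$ can be removed.

The \emph{density} of $G$ is $p=p(G)=2E/d^2$, and $G_\emptyset$ is the graph with
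$d$ vertices and no edges. In the lemmas, graphs are allowed to have no edges.
The letters $c$ and $C$ denote positive constants that may change from line to
line. These, and all asymptotic estimates, are uniform in the graph.

\begin{definition}\rm
A permutation $\pi=\pi_1\cdots\pi_d$ of $V$ directs each edge from its earlier to
its later end, and so defines a poset $P(\pi)$. For each poset that arises we fix
a natural (order-preserving) labeling by $1,\ldots,d$. A position $i$ is a
\emph{descent} of $\pi$ if $\pi_i$ has a larger label than $\pi_{i+1}$ in $P(\pi)$.
It is a \emph{break} if $\pi_i$ and $\pi_{i+1}$ are not adjacent in $G$. A
\emph{run} is a maximal segment of $\pi$ without descents. We set
$$U_G(t)=\sum_\pi t^{\des\pi}=\sum_j u_jt^j,\qquad
U_{G_\emptyset}(t)=\sum_j a_jt^j .$$
\end{definition}

Thus $a_0,\ldots,a_{d-1}$ are the Eulerian numbers. The permutations with
$P(\pi)=P$ are the linear extensions of $P$, and any two of them are connected by
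exchanges of the two vertices at a break. We often use the following
\emph{exchange rule}. If the vertices at a break have increasing labels,
exchanging them changes $\des\pi$ by $1-k$, where $k\in\{0,1,2\}$ is the number of
their neighbors in $\pi$ whose labels lie between theirs.

Put $\bc_G(n)=(-1)^d\chi_G(-n)$. By Stanley's theorem \cite{Sta}, $\bc_G(n)$ counts
the ways to distribute $V$ into $n$ ordered, possibly empty, parts and to orient
each part acyclically. The descent polynomial of the linear extensions of a
poset does not depend on the natural labeling, and the theory of $P$-partitions
\cite[\S3.15]{EC} gives, as in \cite{Lin},
\begin{equation}\label{gf}
\sum_{n\ge0}\bc_G(n+1)t^n=\frac{U_G(t)}{(1-t)^{d+1}},\qquad W_G(t)=t^dU_G(1/t).
\end{equation}
We have $\bc_G=\bc_{G-e}+\bc_{G/e}$, so adding edges increases $\bc_G(n)$ for $n>0$.
Deleting the edges at a vertex $v$ one at a time gives the first of the
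inequalities
\begin{equation}\label{back}
\bc_G(n)\ge(n+\deg v)\,\bc_{G-v}(n),\qquad \bc_G(n)\ge\prod_v\bigl(n+b(v)\bigr).
\end{equation}
The second follows from it, with $b(v)$ the number of neighbors preceding $v$ in
any fixed order of $V$.

\begin{lemma}\label{reduce}
Let $E\ge1$. There are graphs $G_1,\ldots,G_E$, each with $d-1$ vertices and
fewer than $E$ edges, such that
\begin{equation}\label{dc}
U_G(t)-U_{G_\emptyset}(t)=(1-t)\sum_iU_{G_i}(t).
\end{equation}
Moreover, the $h$-vector of $\Delta_G$ is unimodal if, for all $0\le j\le(d-3)/2$,
\begin{equation}\label{star}
u_{j+1}\ge a_{j+1}\quad\Longrightarrow\quad u_j\ge a_j.\tag{$*$}
\end{equation}
\end{lemma}
\pf
Identity \eqref{dc} follows from \eqref{gf} by deleting and contracting the edges
in turn. Comparing \eqref{ste} and \eqref{gf} gives
$$u_j-a_j=h_{d-2-j}-h_{d-1-j},$$
where $h_{-1}=h_{d-1}=0$. So \eqref{hs} says that $u_j\le a_j$ for
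$j\ge\lceil d/2\rceil$. By \eqref{star}, the $j<\lceil d/2\rceil$ with $u_j\ge a_j$ form
an initial segment. Hence the differences change sign only once.
\qed

As an example, a tree on four vertices has $u=(8,14,2,0)$, while
$a=(1,11,11,1)$. The differences are $7,3,-9,-1$, and $h=(1,10,7)$.

\section{The mean number of descents}

For $\tau>0$, give each permutation the weight $\tau^{\des\pi}$. The mean number of
descents is then $m_G(\tau)=\tau U_G'(\tau)/U_G(\tau)$. The variance is
$\tau m_G'(\tau)$, so $m_G$ is weakly increasing. We write $m_\emptyset$ for
$m_{G_\emptyset}$.

The induction in the next proof is the one commonly used for independence
polynomials; see \cite{SS}.

\begin{lemma}\label{zero}
We have $m_G(1)=(d-1)/2-E/d$, and $U_G(t)\ne0$ for complex $t$ with $|t-1|\le1/20$.
Consequently each fixed derivative of $\log U_G$ is $O(d)$ on the disc
$|t-1|\le1/40$.
\end{lemma}
\pf
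Let $\sigma_i$ be the number of partitions of $V$ into $d-i$ stable sets, and let
$S_G(z)=\sum\sigma_iz^i$. Expanding $\chi_G$ in falling factorials gives
$$U_G(1+z)=\sum_i\sigma_i(d-i)!\,z^i.$$
Since $\sigma_1=\binom d2-E$, the first claim follows.

Let $|z|\le1/(5d)$. We claim that $|S_H(z)/S_{H-v}(z)-1|\le1/2$ for each induced
subgraph $H$ and each vertex $v$ of $H$. Indeed, $S_H=\sum_Iz^{|I|-1}S_{H-I}$,
summed over the stable sets containing $v$. By induction
$|S_{H-I}|\le2^{|I|-1}|S_{H-v}|$, so the quantity in question is at most
$(1+2|z|)^d-1\le e^{2/5}-1<1/2$. Thus $S_G(z)\ne0$.

The polynomial $\sum_{i\le d}z^i/i!$ has no zero with $|z|\le d/4$, because it
differs there from $e^z$ by at most $(e/4)^d<e^{-d/4}$. Szeg\H{o}'s composition
theorem \cite[Theorem 16.1]{Mar}, applied to reversed polynomials, says that if
$\sum\binom di\alpha_iz^i$ and $\sum\binom di\beta_iz^i$ have no zeros in $|z|\le r$ and
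$|z|\le s$ respectively, then $\sum\binom di\alpha_i\beta_iz^i$ has none in $|z|\le rs$.
The composition of our two polynomials is $U_G(1+z)/d!$, which proves the second
claim. The last one follows by factoring $U_G$.
\qed

Define $\xi(\tau)=1/\log(1/\tau)-\tau/(1-\tau)$ for $0<\tau<1$, and $\xi(1)=1/2$. This
function is continuous on $(0,1]$ and tends to $0$ as $\tau\to0$.

\begin{lemma}\label{mean}
For fixed $\tau_0>0$ we have $m_\emptyset(\tau)=d\,\xi(\tau)+O(1)$, uniformly for
$\tau\in[\tau_0,1]$. For every $G$ and every $\tau\in(0,1]$,
$$m_G(\tau)\le m_\emptyset(\tau)-\frac{\tau E}{3d}.$$
\end{lemma}
\pf
The first statement is classical (compare \cite{Ben}). The expansion
$\sum_{n\ge1}n^de^{-nz}=d!\sum_{l\in\mathbb Z}(z+2\pi il)^{-d-1}$ gives
$$U_{G_\emptyset}(e^{-z})=d!\,e^z\Bigl(\frac{1-e^{-z}}z\Bigr)^{d+1}(1+o(1))$$
uniformly within distance $1$ of the segment $[0,\log(1/\tau_0)]$, and we take the
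logarithmic derivative.

For the second statement we may assume $\tau<1$. For $k\ge1$, let $M_k$ be the mean
of a positive integer $n$ chosen with probability proportional to $n^k\tau^n$. By
\eqref{gf}, $n$ is the sum of a variable with values in $\{1,\ldots,k\}$ and an
independent negative binomial variable with mean $(k+1)\tau/(1-\tau)$ and variance
$(k+1)\tau/(1-\tau)^2$. Therefore
$$M_k\le\frac{k+1}{1-\tau},\qquad
M_{k+1}-M_k=\frac{\operatorname{Var}n}{M_k}\ge\frac\tau{1-\tau}.$$

By Whitney's theorem \cite{Whi}, $\bc_G(n)=\sum_Fn^{d-|F|}$, summed over the forests
$F$ with no broken circuit for a fixed order of the edges. Choose a pair $(F,n)$
with probability proportional to $n^{d-|F|}\tau^n$. Then $\Ex\,n=\Ex\,M_{d-|F|}$, and
\eqref{gf} gives
$$m_\emptyset(\tau)-m_G(\tau)=M_d-\Ex\,n\ge\frac\tau{1-\tau}\,\Ex|F|.$$
Given $n$, a vertex $v$ is isolated in $F$ with probability
$n\bc_{G-v}(n)/\bc_G(n)$, which is at most $n/(n+\deg v)$ by \eqref{back}. So the
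conditional mean of $|F|$ is at least $\frac12\sum_v\deg v/(n+d)=E/(n+d)$. By Jensen's
inequality, $\Ex|F|\ge E/(M_d+d)\ge(1-\tau)E/(3d)$.
\qed

\section{The local behavior of the coefficients}

We shall now show that, apart from its terms of low degree, $U_G$ is made up of
multiples of high powers of two fixed linear polynomials.

\begin{lemma}\label{smooth}
For each $\delta\in(0,1)$ there are $c>0$ and $\beta>1$ such that, for $d$ large,
$$U_G(t)=Q_0(t)+(1+\beta t)^bQ_1(t)+(\beta+t)^bQ_2(t),$$
where $b=\lfloor cd\rfloor$, the $Q_i$ are polynomials with nonnegative coefficients,
and $\deg Q_0\le\delta d$.
\end{lemma}
\pf
Let $r=\lceil8/\delta\rceil$. Removing the positions divisible by $r$ leaves at most
$2d/r$ intervals. Put two permutations in the same class if they have the same
poset, the same vertex in each removed position and the same set of vertices in
each interval. Within a class the intervals are rearranged independently. So the
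descent polynomial of a class is a product with one factor for each interval,
counting the descents inside it and at its two ends.

Each factor has degree at most $r$ and integer coefficients at most $r!$. It has
no internal zeros, by the exchange rule. It has a term of degree at most $2$,
obtained by sorting the interval by labels.

Let $Q_0$ collect the classes whose polynomial has degree at most $\delta d$. In
any other class the monomial factors have total degree at most
$4d/r\le\delta d/2$, so at least $\delta d/(2r)$ factors are not monomials. By halving
its inner coefficients, we write such a factor as a sum of terms $t^i(x+yt)$ with
$1/2\le x,y\le r!$. With $\beta=2\,r!$, each of these is a nonnegative combination
of $t^i(1+\beta t)$ and $t^i(\beta+t)$. After expanding the product, every term has
at least $\delta d/(4r)$ linear factors of the same kind.
\qed

\begin{corollary}\label{convex}
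Fix $\delta,\tau_0\in(0,1)$. Let $\tau\in[\tau_0,1]$ and $y_j=\tau^ju_j$. Then
$y_{j-1}+y_{j+1}\ge(2-O(1/d))\,y_j$ for all $j>\delta d$.
\end{corollary}
\pf
The inequality is linear, so by Lemma \ref{smooth} it is enough to prove it for
$y_i=\binom bi x^i$ with $\tau_0/\beta\le x\le\beta$ and $0\le i\le b$. Here
$$\frac{y_{i+1}+y_{i-1}}{y_i}=\frac{x(b-i)}{i+1}+\frac{i}{x(b-i+1)}.$$
If $i$ or $b-i$ is less than a small constant times $b$, one of the two terms
exceeds $2$. Otherwise their product is $1-O(1/b)$, so their sum is at least
$2-O(1/b)$.
\qed

For sparse graphs we need finer information near the middle. It comes from the
usual Fourier proof of a local limit theorem, as in \cite{Ben,DT}.

\begin{lemma}\label{local}
There are absolute constants $0<\eps\le1/200$ and $\kappa>0$ such that the following
hold for $d$ large and $p(G)\le2\eps$.
\begin{enumerate}
\item If $|j-d/2|\le5\eps d$, then $m_G(\tau)=j$ for some $\tau$ with $|\tau-1|\le1/80$, and
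$u_{j+1}/u_j=(1+o(d^{-1/2}))/\tau$.
\item If $|j-m_G(1)|\le5\kappa\sqrt d$, then $u_j-2u_{j+1}+u_{j+2}<0$.
\end{enumerate}
\end{lemma}
\pf
Suppose $p\le1/100$. By Lemma \ref{zero} there is an absolute $\eta\in(0,1/100)$ with
$m_G\ge0.4d$ on $[e^{-2\eta},e^{2\eta}]$. Let $\tau\in I=[e^{-\eta},e^\eta]$, and apply Lemma
\ref{smooth} with $\delta=1/4$. Then
$$Q_0(\tau)\le e^{\eta d/4}\,U_G(\tau e^{-\eta})\le e^{-0.15\eta d}\,U_G(\tau).$$
Write $m=m_G(\tau)$, $v=\tau m_G'(\tau)$ and
$\phi(\theta)=e^{-im\theta}U_G(\tau e^{i\theta})/U_G(\tau)$. The last estimate and the
binomial factors in Lemma \ref{smooth} give the first of the following, and Lemma
\ref{zero} gives the second:
$$|\phi(\theta)|\le2e^{-cd\theta^2}\quad(|\theta|\le\pi),\qquad
\phi(\theta)=e^{-v\theta^2/2+O(d|\theta|^3)}\quad(|\theta|\le c).$$
Taking $\theta$ to be a large constant times $d^{-1/2}$ shows that $v\ge cd$. We also
have $v\le Cd$. Thus $m_G(I)$ contains all numbers within $c\eta d$ of $m_G(1)$. For
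$\eps$ small and $p\le2\eps$, these include every $j$ in part 1.

Let $y_j=\tau^ju_j$, let $\nabla y_j=y_{j+1}-y_j$, and let $g$ be the standard normal
density. By Fourier inversion,
$$\frac{\nabla^ky_j}{U_G(\tau)}=\frac1{2\pi}\int_{-\pi}^\pi
(e^{-i\theta}-1)^ke^{-i(j-m)\theta}\phi(\theta)\,d\theta .$$
Rescaling $\theta$ by $\sqrt v$ and using the two estimates for $\phi$ gives, for
$k=0,1,2$ and uniformly in $j$ and $\tau$,
$$v^{(k+1)/2}\,\frac{\nabla^ky_j}{U_G(\tau)}=g^{(k)}\Bigl(\frac{j-m}{\sqrt v}\Bigr)+o(1).$$
Part 1 follows since $g'(0)=0$. Part 2 follows by taking $\tau=1$, since $g''<0$ on
$[-1/2,1/2]$.
\qed

\section{Permutations with many descents}

The next theorem compares consecutive coefficients for graphs of any density.
The idea is known in statistical mechanics as equivalence of ensembles (see
\cite{DT}). If the $u_j$ grow at rate $1/\tau$, then a small sample of a permutation
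should behave as if each descent had weight $\tau$. The number of descents in such
a sample is controlled by Lemma \ref{mean}.

\begin{theorem}\label{sample}
Fix $\delta,\tau_0\in(0,1)$. For $d$ large, the following hold for every graph $G$ on
$d$ vertices and every $j\ge\delta d$.
\begin{enumerate}
\item If $\tau\in[\tau_0,1]$, $j\ge(\xi(\tau)-\tau p/6+\delta)d$ and $u_{j+1}>0$, then
$\tau u_{j+1}<u_j$.
\item If $j\le((1-p)/2-\delta)d$, then $u_{j+1}\ge u_j$.
\end{enumerate}
\end{theorem}
\pf
We choose a large integer $K$, then a much larger integer $\lambda$, and then let
$d$ tend to infinity. Put $L=K\lambda$.

Suppose part 1 fails. Write $\gamma=\xi(\tau)-\tau p/6$ and $y_i=\tau^iu_i$, so that
$y_{j+1}\ge y_j$ and $y_{j+1}>0$. Applying Corollary \ref{convex} a bounded number of
times gives $y_{i+1}\ge(1-o(1))y_i$ for $j\le i<j+2L$. With $J=j+2L$ we thus have
\begin{equation}\label{persist}
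y_J>0,\qquad y_i\le2y_J\quad(J-2L\le i\le J).
\end{equation}

\emph{Choosing a sample.} Divide the first $\lambda\lfloor d/\lambda\rfloor$ positions into
intervals of length $\lambda$, and choose $K$ of them at random. For a permutation
$\pi$, let $B$ be the set of vertices in the chosen intervals, and let $X$ be the
number of descents inside these intervals. Call $\pi$ \emph{typical} if
$$\des\pi=J,\qquad|X/L-J/d|\le\delta/10,\qquad|p(G[B])-p|\le\delta/10 .$$
Fix $\pi$ with $J$ descents. Up to an event of probability $o(1)$, the intervals
may be chosen independently. Now $X/L$ is an average over the $K$ chosen intervals,
and $p(G[B])$ an average over the $K^2$ pairs of them, of numbers in $[0,1]$. Their
means are $J/d+O(1/\lambda)+o(1)$ and $p+O(1/K)+o(1)$, and their variances are
$O(1/K)+o(1)$. By Chebyshev's inequality, $\pi$ is typical with probability at least
$1/2$ once $K$ and $\lambda$ exceed a bound depending only on $\delta$. We fix $K$.
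By averaging we can also fix the intervals so that at least $u_J/2$ permutations
are typical.

\emph{Rearranging the sample.} The other positions form maximal intervals, which
we call gaps. If $Y$ is the number of descents inside the gaps, then
\begin{equation}\label{junction}
X+Y\le\des\pi\le X+Y+2K .
\end{equation}
The \emph{type} of $\pi$ consists of $Y$ and the vertex set of each gap. It
determines $B$.

Whenever the positions are cut into intervals with prescribed vertex sets
$V_1,V_2,\ldots$, the descents inside the intervals have joint generating function
$\prod_iU_{G[V_i]}(t_i)$. Indeed, the edges between different $V_i$ have forced
directions, and each $G[V_i]$ has an arbitrary acyclic orientation. Given these
orientations, each interval holds an arbitrary linear extension of a naturally
labeled poset. Apply this both to $G$ and to $G[B]$. It shows that, within a type,
$X$ has the distribution of the number $X'$ of descents inside $K$ consecutive
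intervals of length $\lambda$ in a permutation $\rho$ of $G[B]$. Clearly
$\des\rho-K\le X'\le\des\rho$.

Consider a type containing a typical permutation. Lemmas \ref{zero} and
\ref{mean}, applied to $G[B]$, give an $\eta>0$ depending only on $\delta$ and $\tau_0$
such that, for $\lambda$ large,
$$m_{G[B]}(\tau')\le L(\gamma+\delta/5)\qquad(\tau\le\tau'\le\tau e^\eta).$$
(Lemma \ref{zero} is needed only when $\tau'>1$.) Hence
$U_{G[B]}(\tau e^\eta)\le e^{\eta L(\gamma+\delta/5)}U_{G[B]}(\tau)$. Call a permutation of this
type \emph{low} if $X<L(\gamma+\delta/2)$, and weight the permutations by $\tau^{X+Y}$. By
Markov's inequality for $e^{\eta\des\rho}$, those that are not low carry at most the
fraction
$$\alpha=\tau_0^{-K}e^{-0.3\eta\delta L}$$
of the weight of the type.

A typical permutation has $X\ge L(\gamma+0.9\delta)$, so it is not low. By
\eqref{junction}, the low permutations of its type have at least $J-L-2K$ and at
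most $J-0.4\delta L+2K$ descents. For $\lambda$ large this range lies in $[J-2L,J]$.
Summing over the types and using \eqref{junction} and \eqref{persist}, we get
$$\frac{y_J}2\le\frac\alpha{1-\alpha}\,\tau_0^{-2K}\sum_{i=J-2L}^Jy_i
\le\frac\alpha{1-\alpha}\,\tau_0^{-2K}(4L+2)\,y_J .$$
Since $\alpha$ is exponentially small in $\lambda$, this is a contradiction.

For part 2, suppose $u_{j+1}<u_j$, and take $\tau=1$, $\gamma=(1-p)/2$ and $J=j-2L$.
Corollary \ref{convex}, applied downwards, gives $u_J>0$ and $u_i\le2u_J$ for
$J\le i\le J+2L$. Choose the intervals as before. For a type containing a typical
permutation, Lemma \ref{zero} gives $m_{G[B]}\ge L(\gamma-\delta/5)$ on $[e^{-\eta},1]$, for a
suitable $\eta$. So the permutations with $X\le L(\gamma-\delta/2)$ make up at most the
fraction $\alpha=e^{\eta K-0.3\eta\delta L}$ of the type. They include the typical ones,
which have $X\le L(\gamma-0.9\delta)$. By \eqref{junction}, all the others have between
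$J$ and $J+2L$ descents. Thus $u_J/2\le\alpha(1-\alpha)^{-1}(4L+2)u_J$, again a
contradiction.
\qed

\section{Permutations with few descents}

It remains to treat the case where $j/d$ is small. Throughout this section
$$n=j+1,\qquad \ell=d/n .$$
We begin with sparse graphs. The averaging of \eqref{back} in the next proof
goes back, for acyclic orientations, to \cite{GKKS}.

\begin{lemma}\label{sparse}
If $p\le1/100$ and $\ell$ exceeds an absolute constant, then $u_{j+1}\ge u_j$.
\end{lemma}
\pf
Take the least $j$ with $u_{j+1}<u_j$, and suppose that $\ell$ is large. Then $u_j$ is
the largest of $u_0,\ldots,u_n$, so \eqref{gf} gives
\begin{equation}\label{upper}
\bc_G(n+1)\le\binom{d+n+1}nu_j\le\bigl(e(\ell+2)\bigr)^nu_j .
\end{equation}
A permutation with $j$ descents and at least $5n$ breaks has at least $2n$ breaks
$i$ such that none of $i-1,i,i+1$ is a descent. An exchange at such a break adds
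one descent, and each result arises at most $n$ times. Since $u_{j+1}<u_j$, it
follows that more than $u_j/2$ permutations have fewer than $5n$ breaks.

A permutation with $k-1$ breaks is a list of $k$ paths covering $V$. It is
determined by the set $Z$ of last vertices of the paths, the set of first
vertices, the successor of each vertex outside $Z$, and the order of the paths.
Br\'egman's theorem \cite{Bre} says that a $0$-$1$ matrix with positive row sums
$r_i$ has permanent at most $\prod(r_i!)^{1/r_i}$. So the number of these permutations
is at most
$$\binom dk^2k!\,\max_{|Z|=k}\prod_{v\notin Z}f(\deg v),\qquad
f(D)=\bigl((D+1)!\bigr)^{1/(D+1)}.$$

In a random order of $V$, the number $b(v)$ is uniform on $\{0,\ldots,\deg v\}$.
Averaging the logarithm of \eqref{back} gives $\bc_G(n+1)\ge\prod_vF(\deg v)$, where
$$F(D)=\prod_{i=0}^D(n+1+i)^{1/(D+1)}=f(D)\binom{n+D+1}n^{1/(D+1)} .$$
We have $F(D)\ge n$, and $F(D)/f(D)\ge(1+z)^{1/z}$ with $z=(D+1)/n$. The last function
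is decreasing in $z$. At least half of the vertices have degree at most $d/50$,
and so have $z\le\ell/49$. If $k\le5n$, at least $0.49d$ of them lie outside $Z$.
Therefore
$$\bc_G(n+1)\ge n^k(1+\ell/49)^{24n}\prod_{v\notin Z}f(\deg v).$$
Also $k!\le5^{5n}n^k$ and $\binom dk\le(e\ell/5)^{5n}$. Summing over $k\le5n$ and using
\eqref{upper}, we find that at most $(C\ell^{-13})^nu_j$ permutations have fewer than
$5n$ breaks. For $\ell$ large this is a contradiction.
\qed

For dense graphs we need three rough bounds on consecutive coefficients.

\begin{lemma}\label{merge}
There is an absolute constant $\eta\in(0,1)$ such that the following hold.
\begin{enumerate}
\item For every $j\ge0$ we have $u_{j+1}\le e^{6\ell}u_j$.
\item For $\ell$ large, at most $e^{\ell/2}u_j$ permutations have $j+1$ descents and at
most $\eta d$ breaks.
\item For $\ell$ large, $a_{j+1}\ge2e^{\ell/2}a_j$.
\end{enumerate}
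\end{lemma}
\pf
We may assume $\ell\ge1$. A permutation with $n$ descents has $n$ \emph{windows},
each the union of two consecutive runs. At least $n/2$ of them have length at most
$4\ell$. Sorting a window by labels lowers the number of descents. If we do this by
successive exchanges at breaks, the exchange rule shows that we pass through a
permutation with exactly $j$ descents and the same poset. The original permutation
is determined by this one, the location of the window, and the vertex set of its
first run. There are at most $4\ell d$ locations, and the first run is an order
ideal of the poset on the window. So $(n/2)u_{j+1}\le4\ell d\,2^{4\ell}u_j$, which gives
part 1.

If there are at most $\eta d$ breaks, then at least $n/4$ windows have length at most
$4\ell$ and contain at most $8\eta\ell$ breaks. For $\ell$ large, the poset on such a
window is a union of at most $9\eta\ell$ chains. It then has at most
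$(1+4/(9\eta))^{9\eta\ell}$ order ideals, which is at most $e^{\ell/4}$ if $\eta$ is small.
The same count now gives the bound $16\ell^2e^{\ell/4}u_j$, and part 2 follows.

For part 3, take an ordinary permutation with $n$ runs. In a run of length $r$,
choose a subset that contains the first letter, omits the last and is not an
initial segment, and move it to the front of the run. This adds exactly one
descent and can be done in at least $2^{r-2}-r$ ways. Each result arises at most
$n$ times, so by convexity $a_{j+1}\ge(2^{\ell-2}-\ell)a_j$.
\qed

\begin{lemma}\label{dense}
For each $\eps>0$ there is an $\ell_0$ such that \eqref{star} holds whenever $p\ge\eps$
and $\ell\ge\ell_0$.
\end{lemma}
\pf
Since $u_0\ge1=a_0$, we may assume $j\ge1$. Suppose $u_{j+1}\ge a_{j+1}$, and let $\ell$ be
large. If at least half of the permutations with $j+1$ descents have at most
$\eta d$ breaks, then parts 2 and 3 of Lemma \ref{merge} give $u_j\ge a_j$.

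Otherwise, at least $a_n/2$ permutations have more than $\eta d$ breaks. As in
\eqref{upper}, $(n+1)^d\le\binom{d+n+1}na_n$, and so $a_n/2\ge(n/4)^d\ge d!\,(4\ell)^{-d}$.
Let $N_k$ be the number of sequences of $k$ disjoint ordered pairs of nonadjacent
vertices. Choose a multiple $k$ of $j$ with $\eta d/4\le k\le\eta d/2$. A permutation with
more than $\eta d$ breaks has $k$ disjoint ones, so
$$d!\,(4\ell)^{-d}\le2^dN_k\,(d-2k)!,\qquad\mbox{whence}\qquad
N_k\ge(d/e)^{2k}(8\ell)^{-d}.$$
Since $N_k\le N_j^{k/j}$ and $j<d/\ell$, this yields
\begin{equation}\label{pairs}
N_j\ge(d/e)^{2j}(8\ell)^{-4j/\eta}\ge n^{2j}e^{-d}.
\end{equation}

We use these pairs to construct permutations. Choose a sequence $R_1,\ldots,R_j$ of
disjoint unordered nonadjacent pairs, in one of $N_j/2^j$ ways, and let $G'$ be the
graph induced on the other vertices. Distribute those vertices into parts
$V_0,\ldots,V_j$ and orient each part acyclically, in one of $\bc_{G'}(n)$ ways.
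Direct all remaining edges forward along the list
$$V_0,R_1,V_1,\ldots,R_j,V_j .$$
This defines a poset. Write each $V_i$ in increasing and each $R_i$ in decreasing
order of its labels. The result is a linear extension of the poset with between
$j$ and $3j$ descents. All our choices can be recovered from it once we know which
descents lie inside the pairs, so it arises at most $2^{3j}$ times.

The graph $G'$ has at least $\eps d^2/2-2jd\ge\eps d^2/4$ edges. In any order, therefore,
at least $\eps d/8$ of its vertices have $b(v)\ge\eps d/8$. By \eqref{back},
$\bc_{G'}(n)\ge n^{d-2j}(\eps\ell/8)^{\eps d/8}$. Together with \eqref{pairs} this gives
$$\sum_{i=j}^{3j}u_i\ge16^{-j}e^{-d}(\eps\ell/8)^{\eps d/8}\,n^d .$$
By part 1 of Lemma \ref{merge}, each term on the left is at most
$u_j\exp\bigl(6d\sum_{r=j+1}^{3j}1/r\bigr)\le3^{6d}u_j$. Hence
$u_j\ge C^{-d}(\eps\ell/8)^{\eps d/8}n^d\ge n^d$ for $\ell$ large. Finally, $n^d\ge a_j$ by
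\eqref{gf}.
\qed

\section{The $h$-vector of the coloring complex}

We can now put the pieces together.

\medskip
\noindent{\bf Proof of Theorem \ref{main}: }
Let $\eps$ and $\kappa$ be as in Lemma \ref{local}, and let $d$ be large. By Lemma
\ref{reduce} it suffices to prove \eqref{star} for $0\le j\le(d-3)/2$.

\emph{Suppose first that $p\ge\eps$.} By Lemma \ref{dense} we may assume $j\ge\delta d$,
for a constant $\delta>0$. Let $\tau=a_j/a_{j+1}\le1$. The Eulerian polynomial has only
real roots, so the sequence $\tau^ia_i$ is log-concave and has a mode at $j$.
Darroch's theorem \cite{Dar} says that, for a real-rooted polynomial with
nonnegative coefficients, every mode is within $1$ of the mean. Thus
$|m_\emptyset(\tau)-j|\le1$.

Choose $\tau_0$ with $\xi(\tau_0)<\delta/2$. By Lemma \ref{mean} and the monotonicity of
$m_\emptyset$, we have $\tau>\tau_0$ and $\xi(\tau)=j/d+o(1)$. Hence
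$j\ge(\xi(\tau)-\tau p/6+\tau_0\eps/7)d$. If $u_{j+1}\ge a_{j+1}$, then part 1 of Theorem
\ref{sample} gives $u_j>\tau u_{j+1}\ge a_j$, as required.

\emph{Suppose now that $p<\eps$.} The graphs $G_i$ in \eqref{dc} have density at most
$2\eps$. Writing $u^{(i)}_j$ for their coefficients, we have
\begin{equation}\label{diff}
u_j-a_j=\sum_i\bigl(u^{(i)}_j-u^{(i)}_{j-1}\bigr).
\end{equation}
By Lemma \ref{sparse} and part 2 of Theorem \ref{sample}, each sequence $u^{(i)}$ is
weakly increasing for $j\le(1/2-2\eps)d$. So $u_j\ge a_j$ in that range. For the
remaining $j$, Lemma \ref{local} applies to $G$, to $G_\emptyset$ and to the $G_i$.
There are two cases.

If $E\ge\kappa d^{3/2}$, let $m_G(\tau)=m_\emptyset(\tau')=j$. Then $79/80\le\tau'\le1$, and
Lemma \ref{mean} gives $m_G(\tau')\le j-\kappa\sqrt d/4$. Since $m_G'=O(d)$ by Lemma
\ref{zero}, we get $\tau\ge\tau'+cd^{-1/2}$. Part 1 of Lemma \ref{local} now shows that
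$u_{j+1}/u_j<a_{j+1}/a_j$, which implies \eqref{star}.

If $E<\kappa d^{3/2}$, then each $m_{G_i}(1)$ lies between $d/2-2\kappa\sqrt d$ and $d/2$.
For $(1/2-3\eps)d\le j\le d/2-3\kappa\sqrt d$, the solution of $m_{G_i}(\tau)=j$ is therefore
at most $1-cd^{-1/2}$. By part 1 of Lemma \ref{local}, $u^{(i)}_{j+1}>u^{(i)}_j$ for
these $j$. So \eqref{diff} gives $u_j\ge a_j$ for all $j\le d/2-3\kappa\sqrt d$. By part 2
of the same lemma, each $u^{(i)}$ is concave between $d/2-4\kappa\sqrt d$ and $d/2$. Hence,
by \eqref{diff} again, $u_j-a_j$ is decreasing between $d/2-3\kappa\sqrt d$ and $d/2$.
Thus \eqref{star} holds in this case too.
\qed

In terms of the chromatic polynomial alone, what we have proved is the
following.

\begin{corollary}
Let $G$ have $d\ge d_0$ vertices, and write
$\chi_G(n)=\sum_ju_j\binom{n+j}d$. Then there is a $k$ such that $u_j$ is at least the
Eulerian number $a_j$ for all $j\le k$, and at most $a_j$ for all $j>k$.\qed
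\end{corollary}

\bigskip
\centerline{\sc Open problems}
\bigskip

We expect Theorem \ref{main} to hold for all $d$, but we have not proved this.
We have not computed $d_0$, and our estimates would give a value far too large
for the remaining graphs to be checked one by one. It would be enough to show that
$u_j/a_j$ is weakly decreasing for $j<d/2$. This ratio is not monotone over the
whole range. For $K_{r,r}$ it is of order $(2/9)^r$ at $j=d-3$ and of order $4^{-r}$
at $j=d-2$.

Is the $h$-vector of $\Delta_G$ log-concave? Is $W_G$ itself unimodal? For the second
question, Theorem \ref{sample} and Lemma \ref{local} apply directly to the
coefficients of $W_G$, but they say little about graphs that are nearly complete.

\end{document}
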